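\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\EE{{\mathbb E}}
\newcommand\RR{{\mathbb R}}
\newcommand\one{{\mathbf 1}}
\newcommand\jj{{\mathbf j}}
\newcommand\ii{{\mathrm i}}
\newcommand\Car{{\mathrm{Car}}}
\newcommand\hx{\widehat x}
\newcommand\hp{\widehat p}
\newcommand\tO{\widetilde O}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\per{per}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Imag{Im}

\begin{document}
\title{Cycles of every length in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximum number of directed cycles of length $\ell$ in an $n$-vertex tournament up to a factor of $1+o(1)$, uniformly for all $3\le\ell\le n$. This was known for fixed $\ell$ and for $\ell=n$. If $\ell\to\infty$ and $\ell/n\to\alpha$, then the maximum exceeds the expected number of such cycles in the random tournament by the factor $e^\alpha$ for $\alpha\le\alpha_0$, and by the factor $\cosh 1/\cos\sqrt{2\alpha-1}$ for $\alpha\ge\alpha_0$, where $\alpha_0\approx0.894$. We characterize the asymptotically extremal tournaments: they are quasirandom for $0<\alpha<\alpha_0$ and close to the carousel tournament for $\alpha>\alpha_0$. We also prove that the carousel tournament is the unique exact maximizer when $\ell\ge8$ is fixed and divisible by four and $n$ is large and odd, which answers a question of Fang and Huang.
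\end{abstract}

\section{Introduction}

How many directed cycles of length $\ell$ can a tournament with $n$ vertices have? So far, this question has been answered asymptotically only at the two ends of the range of $\ell$. In this paper, we answer it for the whole range.

Write $C(n,\ell)$ for the maximum in question and $R(n,\ell)=\frac{(\ell-1)!}{2^\ell}\binom n\ell$ for the expected number of cycles of length $\ell$ in the random tournament. For fixed $\ell$, let $c(\ell)$ be the limit of $C(n,\ell)/R(n,\ell)$. The lengths three, four and five were treated in \cite{KenB40}, \cite{BeiH65,Col64} and \cite{KomM17}, respectively; see Savchenko~\cite{Sav16} for regular tournaments. Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} proved that $c(\ell)=1$ unless $\ell$ is divisible by four. They also computed $c(8)$ and showed that $c(\ell)\le1+(2/\pi+o(1))^\ell$. Fang and Huang~\cite{FH} then confirmed the conjecture of Bartley~\cite{Bar18} and Day~\cite{Day17} that
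\[c(\ell)=1+2\sum_{k\ge1}\left(\frac2{(2k-1)\pi}\right)^\ell\qquad\text{if $\ell$ is divisible by four.}\]
This value is attained by the \emph{carousel tournament} $\Car_n$. For odd $n$, its vertices are the residues modulo $n$, and $a$ beats $a+1,\ldots,a+(n-1)/2$. For even $n$, it is obtained from $\Car_{n+1}$ by deleting a vertex.

At the other end of the range, Adler, Alon and Ross~\cite{AAR} showed that $C(n,n)\ge(e-o(1))R(n,n)$. Divoux and Wang~\cite{DW} recently proved that $C(n,n)/R(n,n)$ tends to $\cosh1/\cos1\approx2.856$, as Wormald~\cite{Wor} had conjectured. The carousel tournament is again asymptotically extremal.

Our main result describes what happens between the two ends. Let $\alpha_0\approx0.894$ be the unique solution of $e^\alpha=\cosh1/\cos\sqrt{2\alpha-1}$ in $[1/2,1]$, and set
\[f(\alpha)=\begin{cases}e^\alpha&\text{if }0\le\alpha\le\alpha_0,\\[1mm]
\dfrac{\cosh1}{\cos\sqrt{2\alpha-1}}&\text{if }\alpha_0\le\alpha\le1.\end{cases}\]

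\begin{theorem}\label{thm:main}
As $n$ tends to infinity, it holds uniformly for $3\le\ell\le n$ that
\[C(n,\ell)=\bigl(c(\ell)f(\ell/n)+o(1)\bigr)R(n,\ell).\]
\end{theorem}

The extremal tournaments change abruptly at $\alpha_0$. Call a sequence of $n$-vertex tournaments \emph{carousel-like} if its members can be turned into copies of $\Car_n$ by reversing $o(n^2)$ edges.

\begin{theorem}\label{thm:structure}
Suppose that $\ell\to\infty$ and $\ell/n\to\alpha$. A sequence of $n$-vertex tournaments has $(1-o(1))C(n,\ell)$ cycles of length $\ell$ if and only if $\sum_v(d^+(v)-d^-(v))^2=o(n^3/\ell)$ and one of the following holds:
\begin{itemize}
\item $\alpha=0$;
\item $0<\alpha<\alpha_0$ and the sequence is quasirandom;
\item $\alpha>\alpha_0$ and the sequence is carousel-like;
\item $\alpha=\alpha_0$ and every subsequence has a quasirandom or a carousel-like subsequence.
\end{itemize}
\end{theorem}

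Our tools also give an exact result for fixed lengths, which answers the first question posed at the end of~\cite{FH}.

\begin{theorem}\label{thm:exact}
Let $\ell\ge8$ be divisible by four. For every sufficiently large odd $n$, the carousel tournament is the only $n$-vertex tournament with $C(n,\ell)$ cycles of length $\ell$.
\end{theorem}

Along the way, we confirm a conjecture of Divoux and Wang on $1$-factors (Corollary~\ref{cor:factors}). We do not determine $C(n,\ell)$ exactly in cases other than those of Theorem~\ref{thm:exact}. In particular, we leave open Wormald's conjecture that $\Car_n$ is an exact maximizer for $\ell=n$ and large odd $n$.

The proof of Theorem~\ref{thm:main} has two parts. In Sections~\ref{sec:ham} and~\ref{sec:long}, we bound the number of long cycles in terms of the spectrum and the degrees of a tournament. Section~\ref{sec:ham} follows the strategy of Divoux and Wang, who combined Br\'egman's theorem, matrix scaling, McCullagh's estimate and Liu's identity. We need an asymptotic formula valid for all tournaments, because we average it over subtournaments. The resulting spectral problem is solved in Section~\ref{sec:spectra}. For $\ell=n$, one maximizes a non-negative combination of spectral moments, and the carousel tournament maximizes each of them. For $\ell<n$, some moments have negative coefficients. We handle them with an inequality between the fourth and the sixth moments and with a bound on how fast the small eigenvalues can decrease near the carousel tournament.

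\section{Preliminaries}

For a tournament $T$ with $n$ vertices, $C(T,\ell)$ denotes the number of its cycles of length $\ell$ divided by $R(n,\ell)$. We write $J$ and $\one$ for the all-one matrix and vector, $\jj=\one/\sqrt n$, and $A[X]$ for a principal submatrix of $A$. The Euclidean norm and the operator norm are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$.

The \emph{sign matrix} $S$ of $T$ is the skew-symmetric matrix with $S_{ab}=1$ whenever $a$ beats $b$. Throughout the paper,
\[B=S/n,\qquad K=B^TB=-B^2,\qquad u=B\one.\]
So, $nu_v=d^+(v)-d^-(v)$. The eigenvalues of $B$ are $\pm\ii\sqrt{x_k}$, where $x_1\ge\cdots\ge x_{\lfloor n/2\rfloor}\ge0$, together with one more zero if $n$ is odd. Set $p_j=\sum_kx_k^j=\frac12\Tr K^j$. Since $p_1=\frac12-\frac1{2n}$, we have $\|B\|_F\le1$ and $\|K\|\le1/2$. A sequence of tournaments is \emph{quasirandom} if $p_2\to0$, or equivalently $x_1\to0$; this is one of the equivalent properties of Chung and Graham~\cite{CG}.

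\subsection{Switching and diamonds}

\emph{Switching} at a set of vertices reverses all edges between the set and its complement. Two tournaments are \emph{equivalent} if they are isomorphic after a switching. Equivalent tournaments have the same spectrum.

Let $D$ be the sign matrix of the transitive tournament $T_n$, with $D_{ab}=1$ for $a<b$. For odd $m$ with $-n<m\le n$, define
\[z_m=n^{-1/2}\bigl(e^{\ii\pi ma/n}\bigr)_{a\in[n]}\qquad\text{and}\qquad\mu_m=\frac1n\cot\frac{m\pi}{2n}.\]
The vectors $z_m$ form an orthonormal basis, and $(-\ii D/n)z_m=\mu_mz_m$. Note that $m\mu_m\le\mu_1$ for $m>0$. We write $\hx_k=\mu_{2k-1}^2$ and $\hp_j$ for the values of $x_k$ and $p_j$ of $T_n$. Then
\[\hx_k\le\xi_k:=\frac4{(2k-1)^2\pi^2}\qquad\text{and}\qquad\lim_{n\to\infty}\hx_k=\xi_k.\]
The sums of $\xi_k$, $\xi_k^2$ and $\xi_k^3$ are $1/2$, $1/6$ and $1/15$, respectively. Moreover, $\xi_1\approx0.40528$, $\xi_2\approx0.04503$ and $\sum_{k\ge3}\xi_k<0.05$.

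A \emph{diamond} is a four-vertex tournament formed by a cyclic triangle and a source or a sink. Its sign matrix has determinant $9$. The other four-vertex tournaments have determinant $1$, so being a diamond is invariant under switching. If a tournament contains no diamond, then the switching that makes a chosen vertex a source makes the tournament transitive. This applies to $\Car_n$, which is therefore equivalent to $T_n$.

Since $\det(I+tB)=\prod_k(1+t^2x_k)$, the $j$-th elementary symmetric polynomial of the numbers $x_k$ equals $n^{-2j}\sum_{|X|=2j}\det S[X]$. For $j=2$, this gives the following known identity (cf.~\cite{BBLZ}), in which $\Delta$ is the number of diamonds in $T$:
\begin{equation}\label{eq:diamond}
\hp_2-p_2=16\Delta/n^4.
\end{equation}
In particular, $p_2\le1/6$.

\subsection{Permanents}

Br\'egman's theorem~\cite{Bre} says that a zero-one matrix with row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. The next estimate is due to McCullagh~\cite{McC}; this uniform version is proved in~\cite[Proposition 3.1]{DW}.

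\begin{proposition}\label{prop:mcc}
Fix $A_0>0$ and $\rho<1$. Uniformly over all doubly stochastic matrices $J/n+E$ of order $n$ with $|E_{ij}|\le A_0/n$ and $\|E\|\le\rho$,
\[\frac{n^n}{n!}\per(J/n+E)=(1+o(1))\det(I-E^TE)^{-1/2}.\]
\end{proposition}

We also use Liu's identity~\cite{Liu}: every matrix $A$ of order $n$ satisfies
\begin{equation}\label{eq:liu}
n\sum_{\sigma}\prod_iA_{i\sigma(i)}=\sum_{\emptyset\ne X\subseteq[n]}(-1)^{|X|-1}|X|\det A[X]\,\per A\bigl[[n]\setminus X\bigr],
\end{equation}
where $\sigma$ ranges over the permutations of $[n]$ consisting of a single cycle.

\section{Spectra of tournaments}\label{sec:spectra}

Our first inequality is asymptotically tight both for quasirandom and for carousel tournaments. Its proof is a small instance of Razborov's flag algebra method~\cite{Raz}.

\begin{lemma}\label{lm:six}
Every $n$-vertex tournament satisfies $p_3\le\frac25p_2+O(1/n)$.
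\end{lemma}

\begin{proof}
Let $X$ be a set of six vertices. For each pair $\{v,w\}\subset X$, put $Q=X\setminus\{v,w\}$ and $\gamma=\bigl|\sum_{q\in Q}S_{vq}S_{wq}\bigr|\in\{0,2,4\}$. Among the pairs with a given $\gamma$, let $a_\gamma$ count those for which $Q$ is a diamond. Let $b_\gamma$ count those for which $Q$ is not a diamond but both $Q\cup\{v\}$ and $Q\cup\{w\}$ contain one. These numbers are invariant under switching.

There are six equivalence classes of six-vertex tournaments, as one checks by making a vertex a source and going through the twelve tournaments on five vertices. They are listed below; the symbol $\Rightarrow$ means that the first tournament beats the second.
\[\begin{array}{l|c|ccc|ccc}
&\det S[X]&a_0&a_2&a_4&b_0&b_2&b_4\\\hline
T_6&1&0&0&0&0&0&0\\
T_3\Rightarrow\Car_3&9&0&1&2&0&0&0\\
T_2\Rightarrow\Car_4&1&2&2&0&0&0&2\\
T_1\Rightarrow\Car_5&25&0&5&0&0&5&0\\
\Car_3\Rightarrow\Car_3&81&0&6&0&9&0&0\\
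\text{Paley tournament of order $7$ minus a vertex}&49&6&0&0&3&6&0
\end{array}\]
Every row satisfies
\begin{multline}\label{eq:sos}
56(a_0+a_2+a_4)-15(\det S[X]-1)\\
=\tfrac{16}{15}\bigl[3(a_4+a_0-a_2)+7(3a_4-a_0)+12(b_4+b_0-b_2)+100(b_4-b_0)\bigr].
\end{multline}

Now choose $X$ uniformly at random. The sum $a_0+a_2+a_4$ counts the diamonds in $X$, so its mean is $\frac{15}4(1-6p_2)+O(1/n)$ by \eqref{eq:diamond}. Newton's identities give $\EE\det S[X]=15-180p_2+240p_3+O(1/n)$. Hence, the left side of \eqref{eq:sos} has mean $720(2p_2-5p_3)+O(1/n)$. It remains to show that each of the four expressions in parentheses on the right side has mean at least $-O(1/n)$.

Fix $Q$. The \emph{pattern} of a vertex $v\notin Q$ is the vector $(S_{vq})_{q\in Q}$ considered up to sign, and its \emph{parity} is the product of the entries. There are four patterns of each parity. We have $\gamma=4$ for equal patterns, $\gamma=0$ for distinct patterns of equal parity, and $\gamma=2$ for patterns of different parities. Suppose that $v$ and $w$ are drawn independently from a set in which at most $r$ patterns of each parity occur. By the Cauchy--Schwarz inequality,
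\[\Pr(\gamma=2)\le\Pr(\gamma=0)+\Pr(\gamma=4)\quad\text{and}\quad\Pr(\gamma=0)\le(r-1)\Pr(\gamma=4).\]
If $Q$ is a diamond, we apply this with $r=4$ to all vertices outside $Q$. Otherwise, we may assume that $Q$ is transitive. The patterns $({+}{+}{+}{+})$, $({-}{+}{+}{+})$, $({-}{-}{+}{+})$ and $({-}{-}{-}{+})$ then create no diamond, so we can apply the inequalities with $r=2$ to the vertices that do create one. Summing over $Q$ gives the four required bounds; the error term accounts for the case $v=w$.
\end{proof}

The bound $x_1\le\hx_1$ is Pick's inequality~\cite{Pick}, see also~\cite{GKLV}. The next lemma is a stability version of its classical proof, in which the entries of an eigenvector are sorted by their arguments.

\begin{lemma}\label{lm:sort}
Let $T$ be a tournament with $n\ge4$ vertices and let $\varepsilon=\hx_1-x_1$. Then $\varepsilon\ge0$, and $T$ is equivalent to a tournament on $[n]$ such that
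\[z_m^*Kz_m\ge\mu_m^2-4\varepsilon\quad\text{for odd $m$ with $|m|<n$,\qquad and}\qquad\sum_{(a,b)\in F}\sin\frac{\pi(b-a)}n\le\varepsilon n^2,\]
where $F$ is the set of pairs $a<b$ with $S_{ab}=-1$.
\end{lemma}

\begin{proof}
Let $H=-\ii B$ and $\widehat H=-\ii D/n$. Let $z$ be a unit eigenvector of $H$ for its largest eigenvalue $\lambda=\sqrt{x_1}$. After switching and relabeling, the arguments of the non-zero entries of $z$ lie in $[0,\pi)$ and are non-decreasing. Every complex vector $y$ satisfies
\begin{equation}\label{eq:form}
y^*(\widehat H-H)y=\frac4n\sum_{(a,b)\in F}\Imag\bigl(\overline{y(a)}\,y(b)\bigr).
\end{equation}
For $y=z$, every summand is non-negative. With $s=1-|z^*z_1|^2$, we obtain
\[\lambda\le z^*\widehat Hz\le\mu_1(1-s)+\mu_3s\le\mu_1-\tfrac23\mu_1s.\]
In particular, $\lambda\le\mu_1$. Since $\|H\|=\lambda$, we also have $z_1^*Hz_1\ge\lambda(1-2s)$. So, the number $L=\mu_1-z_1^*Hz_1$ satisfies
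\[\mu_1L\le\mu_1(\mu_1-\lambda)+2\lambda\mu_1s\le(\mu_1-\lambda)(\mu_1+3\lambda)\le2\varepsilon.\]
By \eqref{eq:form}, $L=4n^{-2}\sum_F\sin(\pi(b-a)/n)$. As $\mu_1\ge1/2$, the second claimed inequality follows.

Let $m>0$. Since $\sin mt\le m\sin t$ for $t\in[0,\pi]$, the identity \eqref{eq:form} gives $z_m^*Hz_m\ge\mu_m-mL$. Therefore,
\[z_m^*Kz_m=\|Hz_m\|^2\ge2\mu_m\,z_m^*Hz_m-\mu_m^2\ge\mu_m^2-2m\mu_mL\ge\mu_m^2-4\varepsilon.\]
The case $m<0$ follows by complex conjugation.
\end{proof}

Let $\dist(T)$ be the least number of edge reversals that turn $T$ into a copy of $\Car_n$.

\begin{lemma}\label{lm:dist}
If $n\ge5$ is odd, then $\dist(T)\le n^3(\hx_1-x_1)+n^2\|u\|^2$. Every sequence of tournaments with $x_1\to\xi_1$ and $\|u\|^2=o(n)$ is carousel-like.
\end{lemma}

\begin{proof}
Reverse the edges of $T$ that correspond to the set $F$ from Lemma~\ref{lm:sort}. The new sign matrix has the form $S'_{ab}=\sigma_a\sigma_bD_{ab}$ with $\sigma_a=\pm1$. Place each vertex $a$ at the point $\sigma_ae^{\ii\pi a/n}$ of the unit circle. Then each vertex beats exactly the vertices in the half-circle that follows it. Compare this with the carousel tournament on the same cyclic order. If $n$ is odd, the rows of a vertex $a$ in the two sign matrices differ in $|(S'\one)_a|/2$ places. Hence,
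\[\dist(T)\le|F|+\tfrac14\|S'\one\|_1\le2|F|+\tfrac14\|S\one\|_1.\]
If $n$ is even, the same bound holds with an additional term $n$.

Lemma~\ref{lm:sort} gives $2|F|\le\varepsilon n^3$, and it gives $|F|=o(n^2)$ if $\varepsilon\to0$. Both claims follow, because $\|S\one\|_1\le n^{3/2}\|u\|$ and, by integrality, $\|S\one\|_1\le n^2\|u\|^2$.
\end{proof}

We next compare the whole spectrum with that of the carousel tournament when $x_1$ is large.

\begin{lemma}\label{lm:tail}
Let $h$ be a continuously differentiable function on $[0,\xi_1]$ that is convex on $[0,0.082]$ and satisfies $h(0)=h'(0)=0$. Every tournament with $n\ge4$ vertices and $x_1\ge2/5$ satisfies
\[\sum_kh(x_k)-\sum_kh(\hx_k)\ge(\hx_1-x_1)\Bigl(\min_{[2/5,\,\xi_1]}(-h')-7h'(\xi_2)-4\sum_{k\ge3}h'(\xi_k)\Bigr).\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\hx_1-x_1$. Since $p_2\le1/6$, we have $x_2\le\sqrt{1/6-4/25}<0.082$. Let $g$ agree with $h$ on $[0,\xi_2]$ and continue linearly with slope $h'(\xi_2)$. The function $g$ is convex, non-negative and non-decreasing, and $g\le h$ on $[0,0.082]$. Jensen's inequality and Lemma~\ref{lm:sort} yield
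\[\sum_kg(x_k)=\frac12\Tr g(K)\ge\frac12\sum_mg(z_m^*Kz_m)\ge\sum_k\bigl(g(\hx_k)-4\varepsilon g'(\hx_k)\bigr).\]
Now $g(\hx_1)-g(x_1)=\varepsilon h'(\xi_2)$, $g'(\hx_1)=h'(\xi_2)$, and $g'(\hx_k)\le h'(\xi_k)$ for $k\ge2$. Hence,
\[\sum_{k\ge2}h(x_k)\ge\sum_{k\ge2}h(\hx_k)-\varepsilon\Bigl(7h'(\xi_2)+4\sum_{k\ge3}h'(\xi_k)\Bigr).\]
The mean value theorem applied to $h(x_1)-h(\hx_1)$ completes the proof.
\end{proof}

The first application is a quantitative form of the moment comparison of Fang and Huang~\cite{FH}.

\begin{lemma}\label{lm:moments}
Let $j\ge4$, $n\ge4$ and $c_j=\binom j210^{2-j}$. If $x_1\le2/5$, then $p_j\le\frac16(2/5)^{j-2}<\xi_1^j$. If $x_1\ge2/5$, then
\[\hp_j-p_j\ge c_j\bigl(\hp_2-p_2+\hx_1-x_1\bigr).\]
\end{lemma}

\begin{proof}
The first claim follows from $p_j\le x_1^{j-2}p_2$ and $\xi_1^4>2/75$. For the second, apply Lemma~\ref{lm:tail} to $h(x)=c_jx^2-x^j$, which is convex on $[0,0.1]$. Since $h'(x)\le2c_jx$, we have $7h'(\xi_2)+4\sum_{k\ge3}h'(\xi_k)\le2c_j$. Since $j(2/5)^{j-1}\ge4c_j$, we have $-h'\ge3c_j$ on $[2/5,\xi_1]$.
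\end{proof}

Together with \eqref{eq:diamond} and Lemma~\ref{lm:six}, this shows that
\begin{equation}\label{eq:moments}
p_j\le\sum_k\xi_k^j+o(1)\qquad\text{for every fixed $j\ge1$.}
\end{equation}

We can now solve the spectral problem behind Theorem~\ref{thm:main}. For $\beta\in[-1,1]$, define
\[\psi_\beta(x)=\log\frac{1+x}{1-\beta x}-(1+\beta)x,\qquad\Psi_\beta(T)=\sum_k\psi_\beta(x_k)=\sum_{j\ge2}\frac{\beta^j-(-1)^j}j\,p_j.\]
The series converges uniformly because $p_j\le2^{-j}$. By the product formula for the cosine, $\Psi_\beta(\Car_n)$ tends to
\[\Psi^*_\beta=\sum_k\psi_\beta(\xi_k)=\log\frac{\cosh1}{\cos\sqrt\beta}-\frac{1+\beta}2.\]
For $x>0$, the value $\psi_\beta(x)$ is strictly increasing in $\beta\in[0,1]$. It is negative for $-1<\beta\le0$, since $\psi_\beta$ is then strictly concave and $\psi_\beta(0)=\psi_\beta'(0)=0$. Also, $\psi_{-1}=0$. Direct evaluation gives
\[\frac{\cosh1}{\cos\sqrt{0.788}}<2.4447<e^{0.894}\quad\text{and}\quad\frac{\cosh1}{\cos\sqrt{0.7885}}>2.44551>e^{0.89425}.\]
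So, $\alpha_0$ is well defined, $\beta_0=2\alpha_0-1$ lies in $(0.788,0.7885)$, and
\begin{equation}\label{eq:f}
f(\alpha)=\exp\bigl(\alpha+\max\{0,\Psi^*_{2\alpha-1}\}\bigr).
\end{equation}

\begin{proposition}\label{prop:var}
Let $\beta\in[-1,1]$, and consider a sequence of tournaments $T$ with $n\to\infty$ and $x_1\to x$. Then $\limsup\Psi_\beta(T)\le\max\{0,\Psi^*_\beta\}$. If equality holds and $\beta>-1$, then either $x=0$ and $\beta\le\beta_0$, or $x=\xi_1$ and $\beta\ge\beta_0$.
\end{proposition}

\begin{proof}
For $0\le\beta'\le\beta\le1$, the estimate \eqref{eq:moments} gives
\begin{equation}\label{eq:mono}
\frac{\beta^2-\beta'^2}2\,p_2\le\Psi_\beta(T)-\Psi_{\beta'}(T)\le\Psi^*_\beta-\Psi^*_{\beta'}-\frac{\beta^2-\beta'^2}2\Bigl(\frac16-p_2\Bigr)+o(1).
\end{equation}
Note that $x_1^2\le p_2\le x_1/2$. Hence, the statement for $\beta_0$ implies the statement for $\beta\in[0,\beta_0)$ by the first inequality, and for $\beta\in(\beta_0,1]$ by the second. For $\beta<0$, the statement follows from the sign of $\psi_\beta$. It remains to treat $\beta_0$. Passing to subsequences, we distinguish two cases.

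Suppose that $x_1\le2/5$. The ratio $\psi_{\beta_0}(t)/t^2$ is increasing in $t$, because $\psi_{\beta_0}'''>0$. Moreover,
\[\psi_{\beta_0}(2/5)\le\psi_{0.7885}(2/5)=\log\frac{1.4}{0.6846}-0.7154<0,\]
as the logarithm equals $0.715392\ldots$. So, $\Psi_{\beta_0}(T)\le-cx_1^2$ for a constant $c>0$, as needed.

Suppose that $x_1\ge2/5$. Let $b=0.788$ and $h(t)=0.467\,(t^3-\frac25t^2)-\psi_b(t)$. Then
\[h''(t)=0.005456-\kappa t+r(t)t^2,\]
where $\kappa=2(1+b^3)-2.802\in(0.1766,0.1767)$ and
\[r(t)=\frac2{1+t}+\frac1{(1+t)^2}-b^4\left(\frac2{1-bt}+\frac1{(1-bt)^2}\right).\]
The function $r$ is decreasing, with $r(0)<1.845$, $r(0.082)>1.437$ and $r(2/5)<0$. This has three consequences.
\begin{itemize}
\item The function $h$ is convex on $[0,0.082]$, since $0.1767^2<4\cdot0.005456\cdot1.437$.
\item It is concave on $[2/5,\xi_1]$, so $-h'\ge-h'(2/5)>0.0022$ on this interval.
\item We have $h'(t)\le0.005456\,t-0.0883\,t^2+0.615\,t^3$. Hence, $h'(\xi_2)<0.000125$ and $h'(\xi_k)\le0.0055\,\xi_k$ for $k\ge3$, which gives $7h'(\xi_2)+4\sum_{k\ge3}h'(\xi_k)<0.002$.
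\end{itemize}
Using Lemmas~\ref{lm:six} and~\ref{lm:tail} and the fact that $\hp_3-\frac25\hp_2\to0$, we obtain
\begin{align*}
\Psi_b(T)&=0.467\bigl(p_3-\tfrac25p_2\bigr)-\sum_kh(x_k)\\
&\le-\sum_kh(\hx_k)-0.0002(\hx_1-x_1)+o(1)=\Psi^*_b-0.0002(\xi_1-x)+o(1).
\end{align*}
Since $b<\beta_0$ and $\Psi^*_{\beta_0}=0$, it follows from \eqref{eq:mono} that $\Psi_{\beta_0}(T)\le-0.0002(\xi_1-x)+o(1)$.
\end{proof}

\section{Cycles through all vertices}\label{sec:ham}

For a skew-symmetric matrix $S$ with entries in $[-1,1]$, define $B$, $K$ and $u$ as before, and set
\[G=\det(I-K)^{-1/2}\exp\bigl(-u^TK(I-K)^{-1}u\bigr)\prod_i(1-u_i^2),\qquad\Gamma=\det(I+K)^{1/2}\,G.\]
We write $G(T)$ and $\Gamma(T)$ when $S$ is the sign matrix of $T$. Since $\sum_kx_k\le1/2$, we have $\det(I-K)^{-1/2}\le2$. Thus, $0\le G\le\Gamma\le4e^{-\|u\|^2}$.

\begin{lemma}\label{lm:per}
Uniformly over all $n$-vertex tournaments, $\per(J+S)/n!=G(T)+o(1)$.
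\end{lemma}

\begin{proof}
The $i$-th row of $J+S$ has $r_i=(n+nu_i+1)/2$ non-zero entries, each at most $2$. Stirling's formula gives $(r!)^{1/r}\le(r+2+\log r)/e$. With $t=(5+2\log n)/n$, Br\'egman's theorem yields
\[\per(J+S)\le(n/e)^n\prod_i(1+u_i+t)\le n!\,e^5n^2e^{-\|u\|^2/8}\]
for large $n$. Here, we used $\sum_iu_i=0$ and $\log(1+y)\le y-y^2/8$ for $-1<y\le2$. So, we may assume that $\|u\|\le\log n$.

Fix $\eta\in(0,0.1)$. We will show that
\begin{equation}\label{eq:nice}
\per(J+S)/n!=(1+o(1))G
\end{equation}
uniformly over all skew-symmetric matrices $S$ with entries in $[-1,1]$ such that $\|u\|\le2\log n$ and $\|u\|_\infty\le1-\eta/2$.

Let us first see why this suffices. Let $Z=\{i:|u_i|>1-\eta\}$, so $|Z|=O(\log^2n)$. If $Z$ is empty, then \eqref{eq:nice} applies directly. Otherwise, multiply $S_{ij}$ by $1-\eta$ whenever $i\in Z$ or $j\in Z$. The new matrix $S'$ satisfies the assumptions of \eqref{eq:nice}, and $1-(u_i')^2\le4\eta$ for $i\in Z$. Since $(1-\eta)(1+S_{ij})\le1+S'_{ij}$ for the modified entries,
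\[\per(J+S)/n!\le(2+o(1))(1-\eta)^{-2|Z|}(4\eta)^{|Z|}\le11\eta.\]
Also, $G(T)\le4\eta$. As $\eta$ is arbitrary, the lemma follows.

To prove \eqref{eq:nice}, we scale $J+S$ to a doubly stochastic matrix. The notation $\tO$ hides powers of $\log n$ and factors depending on $\eta$; for vectors, it refers to the Euclidean norm. For $a,b\in\RR^n$ of norm at most $\log^2n$, put
\[r=\one+a,\quad s=\one+b,\quad y=Bb,\quad z=Ba,\quad\theta=(1-r^TBs/n)^{1/2}.\]
Then $r^TBs=u^Ta-u^Tb+a^Ty=\tO(1)$, so $\theta=1+\tO(1/n)$. Moreover, $\|y\|_\infty$ and $\|z\|_\infty$ are $\tO(n^{-1/2})$. Consider the map $(a,b)\mapsto(a',b')$ given by
\[a_i'=\frac1{\theta+u_i+y_i}-1,\qquad b_i'=\frac1{\theta-u_i-z_i}-1.\]
With division taken entrywise, Taylor's formula gives
\begin{equation}\label{eq:fix}
a'=-\frac u{\one+u}-y+\tO(n^{-1/2}),\qquad b'=\frac u{\one-u}+z+\tO(n^{-1/2}).
\end{equation}
Since $\|B\|\le1/\sqrt2$, the vectors $a'$ and $b'$ again have norm at most $\log^2n$. By Brouwer's theorem, the map has a fixed point $(a,b)$.

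At the fixed point, $r_i(\theta+(Bs)_i)=1$ and $s_i(\theta-(Br)_i)=1$. Summing over $i$ gives $\sum_ir_i=\sum_is_i=n\theta$. Hence, the matrix with entries $r_i(1+S_{ij})s_j/n$ is doubly stochastic. Its entries are $O(1/n)$, and it differs from $J/n+B$ by $\tO(n^{-1/2})$ in the Frobenius norm. Proposition~\ref{prop:mcc} yields
\[\per(J+S)/n!=(1+o(1))\det(I-K)^{-1/2}\prod_i(\theta+u_i+y_i)(\theta-u_i-z_i).\]
By Taylor's formula, the logarithm of the last product is
\[\sum_i\log(1-u_i^2)+2n(\theta-1)+\one^T(y-z)-u^T(y+z)-\tfrac12\|y\|^2-\tfrac12\|z\|^2+o(1).\]
Here, $2n(\theta-1)+\one^T(y-z)=-a^Ty+o(1)$.

By \eqref{eq:fix}, we have $a=-u-y+w$ and $b=u+z+w'$, where each of $w$ and $w'$ is the sum of a vector with $\ell_1$-norm $\tO(1)$ and a vector $\tO(n^{-1/2})$. So, $Bw$ and $Bw'$ are $\tO(n^{-1/2})$. It follows that
\[-a^Ty=u^Ty+\|y\|^2+o(1)\qquad\text{and}\qquad-a^Ty=b^Tz=u^Tz+\|z\|^2+o(1).\]
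Averaging these two expressions, we see that the logarithm equals $\sum_i\log(1-u_i^2)-\frac12u^T(y+z)+o(1)$. Finally, $y=Bu+Bz$ and $z=-Bu-By$ up to $\tO(n^{-1/2})$. Hence, $y+z=2K(I-K)^{-1}u+\tO(n^{-1/2})$, which proves \eqref{eq:nice}.
\end{proof}

\begin{lemma}\label{lm:delete}
Let $X$ be a uniformly random set of $j=o(n)$ vertices of an $n$-vertex tournament $T$. Then $\EE|G(T-X)-G(T)|$ and $\EE|\Gamma(T-X)-\Gamma(T)|$ tend to zero uniformly in $T$.
\end{lemma}

\begin{proof}
Let $B'$ and $u'$ be the matrix and the vector of $T-X$, padded with zeros. Clearly, $\|B'-B\|_F=o(1)$. For $i\notin X$, we have $u_i'=\frac n{n-j}(u-B\one_X)_i$. Since
\[\EE\|B\one_X\|^2\le(j/n)^2\|u\|^2+j/n\qquad\text{and}\qquad\EE\sum_{i\in X}u_i^2=(j/n)\|u\|^2,\]
we get $\EE\|u'-u\|^2=o(1+\|u\|^2)$. If $\|u\|\to\infty$, the claim follows from $G\le\Gamma\le4e^{-\|u\|^2}$. For bounded $\|u\|$, both $G$ and $\Gamma$ are Lipschitz functions of $(B,u)$ in the Frobenius and Euclidean norms, with constants independent of $n$.
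\end{proof}

\begin{proposition}\label{prop:ham}
Uniformly over all $n$-vertex tournaments, $C(T,n)=\Gamma(T)+o(1)$.
\end{proposition}

\begin{proof}
Let $A=J+S$, and let $X_j$ be a uniformly random set of $j$ vertices. By \eqref{eq:liu},
\[C(T,n)=\sum_{j=1}^n\frac{(-1)^{j-1}}{(j-1)!}\,\EE\left[\det A[X_j]\cdot\frac{\per A[[n]\setminus X_j]}{(n-j)!}\right].\]
The normalized permanents are uniformly bounded by Lemma~\ref{lm:per}, and $|\det A[X_j]|\le(2\sqrt j)^j$ by Hadamard's inequality. So, the series converges uniformly, and it is enough to estimate each fixed term up to $o(1)$. By Lemmas~\ref{lm:per} and~\ref{lm:delete}, the normalized permanent can be replaced with $G(T)$. Next, $(-1)^j\EE\det A[X_j]/j!$ is, up to $o(1)$, the coefficient of $t^j$ in $\chi(t)=\det(I-tA/n)$. These coefficients are at most $(2\sqrt j)^j/j!$ in absolute value. Hence, $C(T,n)=-\chi'(1)G(T)+o(1)$.

Since $A/n=\jj\jj^T+B$, we have
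\[\chi(t)=\det(I-tB)\bigl(1-t\,\jj^T(I-tB)^{-1}\jj\bigr)=\det(I-tB)\Bigl(1-t+\frac{t^3}n\,u^T(I+t^2K)^{-1}u\Bigr).\]
Therefore, $-\chi'(1)=\det(I+K)^{1/2}+O(\|u\|^2/n)$. The proposition follows, as $\|u\|^2G(T)$ is bounded.
\end{proof}

A \emph{$1$-factor} is a spanning union of vertex-disjoint directed cycles. Divoux and Wang~\cite{DW} conjectured that the carousel tournament asymptotically maximizes their number.

\begin{corollary}\label{cor:factors}
The maximum number of $1$-factors in an $n$-vertex tournament is $\bigl(\frac1{e\cos1}+o(1)\bigr)n!/2^n$, and it is asymptotically attained by $\Car_n$.
\end{corollary}

\begin{proof}
The number of $1$-factors is $2^{-n}\per(J+S-I)$. By Lemmas~\ref{lm:per} and~\ref{lm:delete},
\[\per(J+S-I)=\sum_X(-1)^{|X|}\per(J+S)[[n]\setminus X]=\bigl(G(T)/e+o(1)\bigr)n!.\]
By \eqref{eq:moments}, $G(T)\le\exp\sum_jp_j/j\le1/\cos1+o(1)$. For $\Car_n$, we have $\|u\|\to0$ and $x_k=\hx_k$, so $G(\Car_n)\to1/\cos1$.
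\end{proof}

\section{Cycles of unbounded length}\label{sec:long}

We now average Proposition~\ref{prop:ham} over subtournaments. The random fluctuations of their degrees are responsible for the dependence on $\ell/n$.

\begin{proposition}\label{prop:count}
Let $\ell\le n$ tend to infinity, and put $\alpha=\ell/n$ and $\beta=2\alpha-1$. Every sequence of $n$-vertex tournaments $T$ satisfies
\[C(T,\ell)\le\exp\bigl(\alpha+\Psi_\beta(T)-\alpha\|u\|^2/2\bigr)+o(1).\]
If $\alpha\|u\|^2\to0$, then $C(T,\ell)=\exp(\alpha+\Psi_\beta(T))+o(1)$.
\end{proposition}

\begin{proof}
We write $o_P$ and $O_P$ for estimates that hold in probability. By Proposition~\ref{prop:ham}, $C(T,\ell)=\EE\,\Gamma(T[Y])+o(1)$, where $Y$ is a uniformly random set of $\ell$ vertices. We may instead put each vertex into $Y$ independently with probability $\alpha$. Indeed, the new set has size $(1+o_P(1))\ell$, so we can couple the two sets to be nested and apply Lemma~\ref{lm:delete}.

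Let $\omega_i=\one_Y(i)/\alpha-1$. These variables are independent, with mean zero and variance $\sigma^2=(1-\alpha)/\alpha$. Define $P:\RR^n\to\RR^Y$ by $Py=\alpha^{-1/2}y|_Y$, so $P^TP=I+\diag(\omega)$. Put
\[v=\sqrt\alpha\,u,\qquad g=\sqrt\alpha\,B\omega,\qquad\zeta=v+g,\qquad B_Y=PBP^T,\qquad u_Y=P\zeta.\]
Then $B_Y=S[Y]/\ell$ and $u_Y=B_Y\one$. These are the matrix and the vector of $T[Y]$ multiplied by $|Y|/\ell=1+o_P(1)$. Note that $\EE g_i^2\le1/n$ and $\EE g_i^4\le4/n^2$, and that $\zeta_i$ does not depend on $\omega_i$.

We will use a second moment bound. Any function $\phi$ of $\omega$ is affine in each $\omega_j$; let $\partial_j\phi$ be the slope. If $\phi_i$ does not depend on $\omega_i$ for each $i$, then $\EE[\omega_i\omega_j\phi_i\phi_j]=\sigma^4\EE[\partial_j\phi_i\,\partial_i\phi_j]$ for $i\ne j$. Hence,
\begin{equation}\label{eq:second}
\EE\Bigl(\sum_i\omega_i\phi_i\Bigr)^2\le\frac1\alpha\sum_i\EE\phi_i^2+\frac1{\alpha^2}\sum_{i,j}\EE(\partial_j\phi_i)^2.
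\end{equation}
Changing $\omega_j$ changes $\zeta_i$ by at most $(n\ell)^{-1/2}$, so $(\partial_j\zeta_i^2)^2=O\bigl(\alpha n^{-2}(\zeta_i^2+1/(n\ell))\bigr)$. It follows from \eqref{eq:second} that, for every $\tau>0$,
\begin{equation}\label{eq:diag}
\EE\Bigl(\sum_{i:\,|u_i|\le\tau}\omega_i\zeta_i^2\Bigr)^2=O\Bigl(\tau^2\|v\|^2+\frac{1+\|v\|^2}\ell\Bigr).
\end{equation}
If $\|v\|\to\infty$, then \eqref{eq:diag} with $\tau=1$ shows that $\|u_Y\|^2=\|\zeta\|^2+\sum_i\omega_i\zeta_i^2$ tends to infinity in probability. In this case, $C(T,\ell)\to0$ and we are done. Passing to a subsequence, we assume from now on that $\|v\|$ is bounded. In particular, $\|\zeta\|$ and $\|u_Y\|$ are $O_P(1)$.

For each fixed $j$, the number $\Tr B^{2j}$ is the mean of a bounded function of $2j$ random vertices. By the second moment method, $\Tr B_Y^{2j}=\Tr B^{2j}+o_P(1)$. So, the determinants in $\Gamma(T[Y])$ equal those in $\Gamma(T)$ up to $o_P(1)$. Since $1-t^2\le(1-t)e^t\le1$ for $t\in[0,1]$, we obtain
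\begin{equation}\label{eq:Gamma}
\Gamma(T[Y])\le\left(\frac{\det(I+K)}{\det(I-K)}\right)^{1/2}\exp\Bigl(-\sum_{j\ge0}\|B_Y^ju_Y\|^2\Bigr)+o_P(1),
\end{equation}
with equality if $\sum_i(u_Y)_i^4=o_P(1)$. The latter holds if $\|v\|\to0$, because this sum has mean $\alpha^{-1}\sum_i\EE\zeta_i^4\le8\|v\|^2+32/\ell$.

We first estimate the terms with $j\ge1$ in \eqref{eq:Gamma}. We have $B_Yu_Y-PB\zeta=PB\diag(\omega)\zeta$. The squared norm of this vector has mean
\[\sum_k\EE\Bigl[\Bigl(\sum_{i\ne k}\omega_iB_{ki}\zeta_i\Bigr)^2\Bigm|k\in Y\Bigr].\]
By \eqref{eq:second} applied conditionally on $k\in Y$, each summand is $O(1/(n\ell))$. So, $\|B_Yu_Y-PB\zeta\|=o_P(1)$. Next, let $E=B\diag(\omega)B$. The entry $E_{ik}$ does not depend on $\omega_i$, and $\EE E_{ik}^2\le1/(n^2\ell)$. Hence, $\|E\|_F$ and $\|PE\|_F$ are $o_P(1)$. Every vector $y$ satisfies
\[B_YPBy=PB^2y+PEy\qquad\text{and}\qquad\|PBy\|^2=\|By\|^2-y^TEy.\]
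By induction, $\|B_Y^ju_Y-PB^j\zeta\|=o_P(1)$ and $\|B_Y^ju_Y\|^2=\|B^j\zeta\|^2+o_P(1)$ for every fixed $j\ge1$. Since $\|B_Y\|\le3/4$ with probability $1-o(1)$, we can sum the latter estimate over $j\ge1$.

For the term with $j=0$, put $\tau=\ell^{-1/4}$ and $Z=\{i:|u_i|>\tau\}$. Then $|Z|\le\|v\|^2n\ell^{-1/2}=o(n)$. Write $v=v'+v''$, where $v''$ is the part of $v$ supported on $Z$. Let $g'$ be obtained from $g$ by omitting the contributions of $\omega_k$, $k\in Z$. We have $\|Bv''\|\le\sqrt{|Z|/n}\,\|v\|=o(1)$, and each of
\[\|g-g'\|^2,\qquad\sum_{i\in Z}g_i^2,\qquad\sum_{i\in Z}(1+\omega_i)g_i^2\]
has mean at most $|Z|/n$. Together with \eqref{eq:diag}, this gives
\[\|u_Y\|^2=\|v'+g'\|^2+\sum_{i\in Z\cap Y}u_i^2+o_P(1)\qquad\text{and}\qquad\|B\zeta-B(v'+g')\|=o_P(1).\]
Altogether,
\begin{equation}\label{eq:split}
\sum_{j\ge0}\|B_Y^ju_Y\|^2=(v'+g')^T(I-K)^{-1}(v'+g')+\sum_{i\in Z\cap Y}u_i^2+o_P(1),
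\end{equation}
and the first two terms on the right are independent. The second of them satisfies
\begin{equation}\label{eq:Z}
1-\|v''\|^2\le\EE\exp\Bigl(-\sum_{i\in Z\cap Y}u_i^2\Bigr)=\prod_{i\in Z}\bigl(1-\alpha(1-e^{-u_i^2})\bigr)\le e^{-\|v''\|^2/2}.
\end{equation}

To deal with the first term, let $\Phi(y)=\exp(-y^T(I-K)^{-1}y)$. Its directional derivatives of order at most three are bounded independently of $n$. So, $\EE\Phi(v'+g')=\EE\Phi(v'+g)+o(1)$. We now use Lindeberg's method and replace the variables $\omega_k$ one by one with Gaussians of the same mean and variance. The columns of $B$ have norm at most $n^{-1/2}$ and $\EE|\omega_k|^3\le\alpha^{-2}$, so the total error is $O(\ell^{-1/2})$. The vector $g$ becomes Gaussian with covariance $(1-\alpha)K$. Integrating in an eigenbasis of $K$, we get
\begin{equation}\label{eq:gauss}
\EE\Phi(v'+g')=\left(\frac{\det(I-K)}{\det(I-\beta K)}\right)^{1/2}\exp\bigl(-v'^T(I-\beta K)^{-1}v'\bigr)+o(1).
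\end{equation}
The eigenvalues of $(I-\beta K)^{-1}$ lie in $[1/2,2]$, and
\[\left(\frac{\det(I+K)}{\det(I-\beta K)}\right)^{1/2}=\exp\bigl((1+\beta)p_1+\Psi_\beta(T)\bigr)=\exp\bigl(\alpha+\Psi_\beta(T)\bigr)+o(1).\]
Since the random variables compared in \eqref{eq:Gamma} are bounded, both claims follow from \eqref{eq:Gamma}--\eqref{eq:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to consider sequences of pairs $(n,\ell)$ in which either $\ell$ is constant, or $\ell\to\infty$ and $\ell/n\to\alpha$. The first case is the definition of $c(\ell)$, since $f(0)=1$. In the second case, $c(\ell)\to1$. The function $\Psi_\beta(T)$ is continuous in $\beta$ uniformly in $T$, so Propositions~\ref{prop:var} and~\ref{prop:count} together with \eqref{eq:f} give $C(n,\ell)\le(f(\alpha)+o(1))R(n,\ell)$.

The carousel tournaments have $\|u\|\to0$ and $\Psi_\beta\to\Psi^*_\beta$, so they attain this bound for $\alpha\ge\alpha_0$. For $\alpha\le\alpha_0$, any quasirandom sequence with $\|u\|\to0$ attains it. To get one for odd $n$, choose independent random signs $s_1,\ldots,s_{(n-1)/2}$ and set $S_{a,a+t}=s_t$, with indices modulo $n$. Then $u=0$, and the eigenvalues of $B$ are $\frac{2\ii}n\sum_ts_t\sin(2\pi kt/n)$. By Hoeffding's inequality, all of them are $o(1)$ with high probability. For even $n$, delete a vertex from such a tournament of order $n+1$.
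\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\beta=2\alpha-1$. The degree condition says that $(\ell/n)\|u\|^2\to0$. By Propositions~\ref{prop:var} and~\ref{prop:count}, we have $C(T,\ell)\to f(\alpha)$ if and only if this condition holds and $\Psi_\beta(T)\to\max\{0,\Psi^*_\beta\}$. The latter is automatic for $\alpha=0$. For $\alpha>0$, it implies the stated structure by Proposition~\ref{prop:var} and Lemma~\ref{lm:dist}. Conversely, $\Psi_\beta(T)\to0$ for quasirandom sequences, and $\Psi_\beta(T)\to\Psi^*_\beta$ for carousel-like sequences.
\end{proof}

\section{Cycles of length divisible by four}

In this section, we prove Theorem~\ref{thm:exact}. Let $M=(J+S)/n=\jj\jj^T+B$ and $\nu=\|B\jj\|^2=\|u\|^2/n$. The next lemma adds the term $-\nu/2$ to an inequality of Fang and Huang~\cite{FH}. The first paragraph of the proof is their argument.

\begin{lemma}\label{lm:schur}
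If $\ell$ is divisible by four, then $\Tr M^\ell\le1+2p_{\ell/2}-\nu/2$.
\end{lemma}

\begin{proof}
Consider a real Schur form of $M$. A diagonal block of order two has the form $ww^T+\bigl(\begin{smallmatrix}0&c\\-c&0\end{smallmatrix}\bigr)$, where the second summand is the corresponding block of $B$. Its determinant is $c^2$, so its two non-real eigenvalues have modulus $|c|$. Passing to diagonal blocks does not increase Schatten norms. Hence, the non-real eigenvalues contribute at most $\Tr B^\ell=2p_{\ell/2}$ to the trace. The real eigenvalues are squares of distinct coordinates of $\jj$ in the Schur basis, so they are non-negative and their sum is at most one.

It remains to show that every positive eigenvalue $\rho$ is at most $1-\nu/2$. The eigenvalue equation gives $1=\jj^T(\rho I-B)^{-1}\jj=\rho\,\jj^T(\rho^2I+K)^{-1}\jj$. Therefore, $1-\rho=\jj^TK(\rho^2I+K)^{-1}\jj\ge\nu/2$.
\end{proof}

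\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n$ be large and odd, and let $T$ have at least as many cycles of length $\ell$ as $\Car_n$. Implicit constants depend only on $\ell$. Let $j=\ell/2$.

For a partition $\pi$ of the positions $1,\ldots,\ell$, let $W_\pi(T)$ be the sum of $\prod_i(1+S_{v_iv_{i+1}})$ over all cyclic sequences $v_1,\ldots,v_\ell$ that are constant on the parts of $\pi$. By M\"obius inversion, $\ell2^\ell$ times the number of cycles of length $\ell$ equals
\begin{equation}\label{eq:mobius}
n^\ell\Tr M^\ell+\sum_{|\pi|<\ell}m_\pi W_\pi(T),
\end{equation}
where $|\pi|$ is the number of parts and the integers $m_\pi$ depend only on $\pi$.

For $\Car_n$, we have $B\one=0$, so the trace equals $1+2\hp_j$. The sum in \eqref{eq:mobius} is $O(n^{\ell-1})$, so Lemma~\ref{lm:schur} gives $p_j\ge\hp_j-O(1/n)$. By Lemma~\ref{lm:moments}, it follows that $x_1>2/5$. Define
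\[\delta=\nu+(\hp_2-p_2)+(\hx_1-x_1),\]
which is a sum of three non-negative terms. By Lemmas~\ref{lm:moments} and~\ref{lm:schur}, the first term of \eqref{eq:mobius} is smaller for $T$ than for $\Car_n$ by at least $c_j\delta n^\ell$. By Lemma~\ref{lm:dist}, $\dist(T)\le\delta n^3$. We will show that
\begin{equation}\label{eq:W}
W_\pi(T)-W_\pi(\Car_n)=O(\delta n^{\ell-1})\qquad\text{whenever }|\pi|<\ell.
\end{equation}
For large $n$, this forces $\delta=0$. Then $\dist(T)=0$, and the theorem follows.

Reversing one edge changes $W_\pi$ by $O(n^{|\pi|-2})$. This proves \eqref{eq:W} for $|\pi|\le\ell-2$. If $|\pi|=\ell-1$, then
\[W_\pi(T)=n^{\ell-2}\sum_v\phi_a(v)\phi_{\ell-a}(v),\qquad\text{where }\phi_a(v)=n(M^a)_{vv},\]
for some $1\le a<\ell$. For $\Car_n$, the function $\phi_a$ is a bounded constant $\widehat\phi_a$. So, it suffices to show that both the mean and the mean square of $\phi_a-\widehat\phi_a$ over the vertices are $O(\delta)$.

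Expanding $(\jj\jj^T+B)^a$ expresses $\phi_a(v)$ as $1+n(B^a)_{vv}$ plus a bounded number of terms of the form
\[\pm(B^{s}\one)_v\,(B^{s'}\one)_v\prod_i\jj^TB^{t_i}\jj,\]
in which at least one exponent is positive. These terms vanish for $\Car_n$. For $t\ge1$, we have $|\jj^TB^t\jj|\le\nu$, and the vector $B^t\one$ has entries in $[-1,1]$, mean $O(\nu)$ and mean square at most $\nu$. Hence, each of the terms has mean $O(\nu)$ and mean square $O(\nu)$.

Finally, $n(B^a)_{vv}=n^{1-a}\sum_{X\ni v}w(X,v)$, where $w(X,v)$ is the sum of the products of the entries of $S$ along the closed walks of length $a$ from $v$ with vertex set $X$. This sum is invariant under switching. If $X$ contains no diamond, we can switch $T[X]$ to a transitive tournament with source $v$. So, $w(X,v)$ then depends only on $a$ and $|X|$, and it has the same value as in $\Car_n$. Only $O(\Delta n^{a-4})$ sets of size at most $a$ contain a diamond. By \eqref{eq:diamond}, the mean absolute difference between $n(B^a)_{vv}$ and its value in $\Car_n$ is therefore $O(\delta)$. As the difference is bounded, its mean square is $O(\delta)$ too. This establishes \eqref{eq:W}.
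\end{proof}

\end{document}
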